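# Sharp Pointwise Accuracy of Position-Dependent Filters for Discontinuous Galerkin

Claude

*Autonomous unpublished manuscript*

## Abstract

Position-dependent (PSIAC) spline filters convert the output of a degree-$d$ Discontinuous Galerkin (DG) computation into a single polynomial near the boundary. We identify this polynomial and determine its maximum-norm error for the canonical hyperbolic problem with variable speed.

The piecewise constant filter has order $2d+1$ on every mesh if the initial data are corrected. With the usual $L^2$-projected data it has order $2d+1$ on uniform meshes, except near the characteristic issuing from an inflow corner. The exception is real and affects all stable local linear filters. On quasi-uniform meshes of size $h$, the error at filter scale $H$ can be reduced to $H^{r+1}+h^{2d+1}\max(H,\ell)^{-d}$, where $r$ is the reproduction degree and $\ell=h^{(2d+1)/(2d+2)}$. This bound is sharp. We also compute the order of the published boundary filters from their knots.

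## 1 Introduction

The DG approximation of degree $d$ has pointwise order $d+1$, but its moments have order $2d+1$. Smoothness-Increasing Accuracy-Conserving (SIAC) convolution recovers the higher order in the interior of a uniform mesh [BS77, CLSS03]. At boundaries one uses one-sided kernels such as RS [RS03], SRV [SRV11] and RLKV [RLKV15].

Nguyen and Peters [NP16] placed these kernels in one class, the PSIAC filters. Their main theorem states that the filtered output is a polynomial with an explicit factored form. It does not say how close this polynomial is to the solution. In [NP17] they observed order $2d+1$ for a piecewise constant filter, NP$_0$, for which the available theory gave only $d+1$. They left the proof open.

One would like order $2d+1$ in the maximum norm, up to the boundary, on any mesh. We determine when this holds and what replaces it otherwise. Specifically, this paper

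- ▷ adds sharp error bounds to the main theorem of [NP16], for variable speed, periodic or inflow conditions, and non-uniform meshes (Theorem 4.1);
- ▷ proves the order observed for NP$_0$ (Corollary 4.2);
- ▷ shows that with $L^2$-projected data no stable local linear filter has order $2d+1$ in general, even on a uniform mesh (Theorem 4.3); and
- ▷ gives the order of every mesh-aligned PSIAC filter of degree at most $d$ on a uniform mesh (Theorem 5.1).

For filters of width $O(h)$ the outcome is as follows. The reduced orders are attained in the worst case over problems and final times.

| initial data | mesh | boundary condition | pointwise order |
|---|---|---|---|
| corrected | arbitrary | either | $2d+1$ |
| $L^2$ projection | uniform | periodic | $2d+1$ |
| $L^2$ projection | uniform | inflow | $2d+1$ off the corner characteristic, $d+\frac32-\frac1{2d+2}$ on it |
| $L^2$ projection | quasi-uniform | either | $d+\frac32-\frac1{2d+2}$ |

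All results concern smooth solutions in one space dimension and exact time integration.

**Organization.** Section 2 fixes the setting and reviews earlier estimates. Section 3 splits the DG error into a local part and a travelling wave and bounds both. Section 4 contains the main theorem and the matching lower bound. Section 5 treats specific kernels.

## 2 Background

### 2.1 Notation

As in [NP16], $i:j$ denotes $i,\dots,j$. We use the following symbols.

| symbol | meaning |
|---|---|
| $d\ge1$, $k$, $r$ | DG degree, kernel degree, reproduction degree |
| $I_i=(x_{i-1},x_i)$ | cells of $[a,b]$, of length $h_i$, with $h=\max h_i$ |
| $\mathbb P_n$ | polynomials of degree at most $n$ |
| $V$, $P$ | piecewise $\mathbb P_d$, and the $L^2$ projection onto $V$ |
| $\tau$, $T$ | time, final time |
| $\ell$, $\lambda(\tau)$ | $\ell=h^{(2d+1)/(2d+2)}$ and $\lambda(\tau)=\ell\,\tau^{1/(2d+2)}$ |
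| $L_n$ | Legendre polynomial on $[0,1]$ with $L_n(1)=1$ |

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. Primes denote cellwise $x$-derivatives, and $\|\cdot\|_{n,s}$ is the cellwise $W^{n,s}$ norm. The Radau projections $\Pi^+$ and $\Pi^-$ onto $V$ preserve, on each cell, the moments up to degree $d-1$ and the value at the left, respectively right, end.

Constants in $\lesssim$ do not depend on $h$, on the filter scale or on the filter position. They are uniform for $T$ in compact subsets of $(0,\infty)$. They depend on the mesh ratio only where quasi-uniformity is assumed.

### 2.2 The canonical problem and the DG method

The canonical problem is
$$u_\tau+(\kappa u)'=\rho\quad\text{on }[a,b],\qquad u(\cdot,0)=u_0, \tag{2.1}$$
with $\kappa,\rho,u\in C^\infty$ and $\kappa>0$. Negative speed follows by reflection. Either all functions are periodic, or the inflow value $u(a,\tau)$ is prescribed. In the inflow case we extend $u$ and $\kappa$ smoothly to $x\in\mathbb R$, with $\kappa$ bounded below by a positive constant and with bounded derivatives. The *corner characteristic* is the solution of $\dot X=\kappa(X,\tau)$, $X(0)=a$.

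Let $[w]_i:=w(x_{i-1}^+)-w(x_{i-1}^-)$. In the periodic case $w(a^-):=w(b^-)$ and $w(b^+):=w(a^+)$. In the inflow case both values are zero. Define
$$A(w,v):=\sum_i\Big(\int_{I_i}(\kappa w)'v+\kappa(x_{i-1})[w]_i\,v(x_{i-1}^+)\Big) \tag{2.2}$$
$$=\sum_i\Big(-\int_{I_i}\kappa wv'+\kappa(x_i)\,w(x_i^-)\big(v(x_i^-)-v(x_i^+)\big)\Big). \tag{2.3}$$
We also write $A$ for the induced operator on $V$, and $A^{(n)}:=\partial_\tau^nA$. The upwind DG solution $u_h(\tau)\in V$ satisfies
$$((u_h-u)_\tau,v)+A(u_h-u,v)=0\qquad(v\in V).$$
The *standard start* is $u_h(0)=Pu_0$. The *corrected start* is defined in Section 3.1.

### 2.3 PSIAC filters

The knots of a PSIAC kernel move with the evaluation point. After a change of variable in the convolution they are fixed [NP16, Section 4.1], and the filtered function is
$$Fw(x)=\sum_{j=0}^r f_j(x)\,(B_j,w).$$
Here $B_0,\dots,B_r$ are distinct, not necessarily consecutive, unit-integral B-splines of degree $k$ over one knot sequence. The number of knots is fixed, and their convex hull is $Y\subset[a,b]$. The $f_j(x)$ are determined by requiring $Fq=q$ for $q\in\mathbb P_r$.

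Fix $\gamma\ge2$. The filter

- ▷ has *scale* $H$ if consecutive distinct knots are between $H/\gamma$ and $\gamma H$ apart;
- ▷ is *aligned* if all knots are break points of the mesh; and
- ▷ is *smooth* if all $B_j\in W^{d,2}(\mathbb R)$, for example if $k\ge d$ and the knots are simple.

Every mesh carries aligned filters of degree $0$ and any small scale $H\ge h$: take as next knot the first break point at distance at least $H$. The filter NP$_0$ is aligned, with $k=0$, $r=3d$ and $H=h$.

**Lemma 2.1 (PSIAC filtering matches moments).** *$Fw$ is the unique polynomial in $\mathbb P_r$ with $(B_j,Fw)=(B_j,w)$ for $j=0:r$. Let $\varepsilon(w):=\max_j|(B_j,w)|$. On every subinterval of $Y$ of length at least $H/\gamma$, the maximum of $|Fw|$ is comparable to $\varepsilon(w)$. Moreover, for $l=0:r$,*
$$\|(u-Fu_h)^{(l)}\|_{L^\infty(Y)}\lesssim H^{-l}\big(H^{r+1}+\varepsilon(u-u_h)\big). \tag{2.4}$$

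*Proof.* Let $M:=[(B_j,y^\delta)]_{\delta,j=0:r}$. By the Cauchy–Binet formula,
$$\det M=\int_{y_0<\dots<y_r}\det[B_j(y_i)]\prod_{i<i'}(y_{i'}-y_i)\,dy .$$
The integrand is non-negative because B-spline collocation matrices are totally non-negative [Kar68]. It does not vanish almost everywhere because the $B_j$ are independent. So $M$ is invertible, as shown differently in [NP16].

Reproduction means $[f_j(x)]_j=M^{-1}[x^\delta]_\delta$, which is the factored polynomial form of [NP16]. Thus $F$ maps into $\mathbb P_r$, fixes $\mathbb P_r$, and depends only on the moments $(B_j,w)$. This proves the first claim.

After shifting and dividing by $H$, the admissible knot sequences form a compact set. This gives the norm equivalence. For (2.4), write $u-Fu_h=(I-F)(u-q)+F(u-u_h)$ with $q\in\mathbb P_r$ a Taylor polynomial of $u$. ∎

### 2.4 Review of accuracy results

On uniform periodic meshes, [CLSS03] proves order $2d+1$ in $L^2$ for the symmetric filter. Ji, van Slingerland, Ryan and Vuik [JSRV14] extend this to the maximum norm and to position-dependent kernels of degree $d$. For kernels of degree $k<d$ their argument yields $d+1+k$, as noted in [NP17].

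On non-uniform meshes, the negative-norm estimate of [CLSS03] gives the $L^2$ bound $H^{r+1}+h^{2d+1}H^{-d-1}$. Li, Ryan, Kirby and Vuik [LRKV19] choose $H$ by balancing such terms, which for $r=2d$ gives order $(2d+1)^2/(3d+2)$.

Cao, Zhang and Zou [CZZ14] introduced correction functions. For a corrected start on quasi-uniform meshes they prove order $2d+1$ at the downwind points in the mean, and $2d+\frac12$ in the maximum norm. They also observe numerically that the standard start loses order on a piecewise uniform mesh. Variable coefficients and nonlinear fluxes are treated in [CSZ17, CSYZ18], and Lemma 3.1 below is a version of this construction. Reconstruction from superconvergent cell averages is used for central DG in [PW26]. Part (a) of Theorem 4.1 is closest to this line of work. The larger part of our analysis concerns the standard start.

## 3 The structure of the DG error

### 3.1 The local part

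On a cell $I=I_i$, a polynomial $w\in\mathbb P_d$ is determined by $w(x_i)$ and the integrals $\int_I\kappa wq$, $q\in\mathbb P_{d-1}$. Indeed, if these vanish then $w=(x_i-x)q$ with $\int_I\kappa(x_i-x)q^2=0$. After scaling to the unit cell, this linear system is uniformly invertible.

Define $e_0$ by $u-e_0\in\mathbb P_d$, and define $e_{n+1}\in\mathbb P_d$, through the conditions
$$e_n(x_i^-)=0,\qquad \int_I\kappa e_0q=0,\qquad \int_I\kappa e_{n+1}q=\int_I\partial_\tau e_n(x)\int_{x_{i-1}}^xq\;dx\qquad(q\in\mathbb P_{d-1}). \tag{3.1}$$
Put $e:=e_0+\dots+e_d$ and $W:=u-e\in V$. The *corrected start* is $u_h(0)=W(0)$. It can be computed from $u_0,\kappa,\rho$ by means of (2.1).

**Lemma 3.1 (moments of the local error).** *On any mesh,*
$$|\partial_\tau^le_n|\lesssim h_i^{d+1+n}\ \text{ on }I_i,\qquad \Big|\int_{I_i}\varphi\,\partial_\tau^le_n\Big|\lesssim h_i^{2d+1}\|\varphi\|_{W^{d,1}(I_i)}. \tag{3.2}$$
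*Moreover, $(e_\tau,v)+A(e,v)=(R,v)$ for all $v\in V$, where $R\in V$ and $|R|+|R_\tau|\lesssim h^{2d+1}$.*

*Proof.* The function $e_0$ is unchanged if a Taylor polynomial of degree $d$ is subtracted from $u$. Each step of (3.1) gains a factor $h_i$. This gives the first bound.

We claim that the moments $\int_Ie_n(x-x_i)^j$, $j=0:d$, and their $\tau$-derivatives are $O(h_i^{2d+2})$. Taylor expansion gives $(x-x_i)^j=\kappa q_j+O(h_i^d)$, where $q_j\in\mathbb P_{d-1}$ has bounded coefficients in powers of $x-x_i$. The same bounds hold for $\tau$-derivatives. The remainder contributes $O(h_i^{2d+2})$. By (3.1), $\int_I\kappa e_0q_j=0$, and $\int_I\kappa e_{n+1}q_j$ is a bounded combination of moments of $\partial_\tau e_n$. The claim follows by induction on $n$.

Now expand $\varphi$ about $x_i$ to degree $d-1$. The coefficients are $\lesssim h_i^{-1}\|\varphi\|_{W^{d,1}(I)}$, and the remainder is $\lesssim h_i^{d-1}\|\varphi^{(d)}\|_{L^1(I)}$. This gives the second bound.

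Finally, (2.3) and (3.1) with $q=v'$ give
$$(e_\tau,v)+A(e,v)=\sum_i\Big(\int_{I_i}v\,\partial_\tau e_d+v(x_{i-1}^+)\sum_{n<d}\int_{I_i}\partial_\tau e_n\Big).$$
The bounds on $R$ follow from (3.2). ∎

Lemmas 3.2, 3.4 and 3.5(i) remain valid, with the same proofs, if $(\kappa w)'$ in (2.2) is replaced by $\kappa w'+cw$ for any smooth $c$. Set
$$J(v)^2:=\sum_i[v]_i^2,\qquad |v|_1^2:=\|v'\|^2+\sum_ih_i^{-1}[v]_i^2 .$$

**Lemma 3.2 (the DG derivative).** *On any mesh, for $v\in V$,*
$$(Av,v)\ge\tfrac12(\min\kappa)J(v)^2-C\|v\|^2,\qquad \|A^{(n)}v\|+\|v\|_{L^\infty}\lesssim\|v\|+|v|_1\lesssim\|v\|+\|Av\|.$$

*Proof.* The first inequality follows by integration by parts. The bound on $A^{(n)}v$ follows from (2.2). The total variation of $v$ is $\lesssim|v|_1$, which bounds $\|v\|_{L^\infty}$.

For the last inequality, test $Av$ on $I_i$ with $(x-x_{i-1})v'$. Equivalence of norms on $\mathbb P_{d-1}$ gives $\|v'\|_{I_i}\lesssim\|Av\|_{I_i}+\|v\|_{I_i}$. Testing with $1$ then gives the same bound for $h_i^{-1/2}|[v]_i|$. ∎

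We call a $V$-valued solution of $\theta_\tau+A\theta=0$ a *wave*.

**Proposition 3.3 (error splitting).** *On any mesh,*
$$u_h-u=-e+\sigma+\theta,\qquad \|\sigma\|_{L^\infty}\lesssim h^{2d+1},$$
*where $\theta$ is a wave. For the corrected start $\theta=0$. For the standard start $\theta(0)=Pe(0)$.*

*Proof.* By Lemma 3.1, $(\partial_\tau+A)(u_h-W)=R$. Let $\sigma$ solve this equation with $\sigma(0)=0$, and put $\theta:=u_h-W-\sigma$. Then $\sigma_\tau(0)=R(0)$ and
$$(\partial_\tau+A)\sigma_\tau=R_\tau-A^{(1)}\sigma .$$
By Lemma 3.2, $\|A^{(1)}\sigma\|\lesssim\|\sigma\|+\|\sigma_\tau\|+\|R\|$. Gronwall's inequality gives $\|\sigma\|+\|\sigma_\tau\|\lesssim h^{2d+1}$. Hence $\|A\sigma\|\lesssim h^{2d+1}$, and Lemma 3.2 bounds $\|\sigma\|_{L^\infty}$. ∎

### 3.2 Waves on quasi-uniform meshes

In the rest of Section 3 the mesh is quasi-uniform.

An *adjoint wave* $z$ satisfies $(v,z_\tau)=A(v,z)$ for all $v\in V$. Then $(\theta,z)$ is constant in time for every wave $\theta$. By (2.3), reversing $x$ and $\tau$ turns $z$ into a wave with $c=0$. So Lemmas 3.2, 3.4 and 3.5(i) apply to adjoint waves, with time reversed. Put
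$$N_j(\theta):=\sum_{l\le j}\|\partial_\tau^l\theta\| .$$

**Lemma 3.4 (smoothing).** *For every wave, all $j,n\ge0$ and $s<\tau$,*
$$N_{j+1}(\theta)\lesssim h^{-1}N_j(\theta),\qquad N_{j+n}(\theta(\tau))\lesssim\lambda(\tau-s)^{-n}N_j(\theta(s)).$$

*Proof.* Write $\theta_l:=\partial_\tau^l\theta$. Then
$$\theta_{l+1}+A\theta_l=G_l:=-\sum_{n=1}^l\binom lnA^{(n)}\theta_{l-n}.$$
Lemma 3.2 and induction give $\|G_l\|\lesssim N_l$ and $\|A\theta_l\|\lesssim N_{l+1}$. Since $\|A\|\lesssim h^{-1}$, the first claim follows. Testing with $\theta_l$ and applying Gronwall's inequality gives
$$N_j(\theta(\tau))^2+\int_s^\tau\sum_{l\le j}J(\theta_l)^2\lesssim N_j(\theta(s))^2. \tag{3.3}$$
This is the case $n=0$.

Let $Z$ act on $I_i$ as $-h\kappa(x_{i-1},\tau)\partial_x$. On $V$ this operator is uniformly bounded, and $Z^{d+1}=0$. Put $v_n:=h^n\theta_{j+n}$. Freezing $\kappa$ in the equation for $\theta_{j+n}$ and using inverse inequalities gives
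$$\|v_{n+1}-Zv_n\|\lesssim h^{1/2}J(v_n)+hN_j .$$
Since $Z^{d+1}=0$, it follows that
$$\|v_{d+1}\|\lesssim h^{1/2}\sum_{n\le d}J(v_n)+hN_j .$$
By (3.3),
$$\int_s^\tau J(v_n)^2\lesssim h^{2n}N_{j+n}(\theta(s))^2\lesssim N_j(\theta(s))^2 .$$
Together with $N_{j+d}\lesssim h^{-d}N_j$, this yields $\int_s^\tau N_{j+d+1}^2\lesssim h^{-2d-1}N_j(\theta(s))^2$. By (3.3), the integrand at any earlier time controls its value at time $\tau$. Hence
$$N_{j+d+1}(\theta(\tau))\lesssim\lambda(\tau-s)^{-d-1}N_j(\theta(s)). \tag{3.4}$$

Now let $n=1$ and $\lambda:=\lambda(\tau-s)$. If $\lambda>(\tau-s)/2$, then $\tau-s\lesssim h$ and $\lambda\lesssim h$, so the first claim suffices. Otherwise Landau's inequality on $[\tau-\lambda,\tau]$ gives
$$\|\theta_{j+1}(\tau)\|\lesssim\lambda^{-1}\sup\|\theta_j\|+\lambda^d\sup\|\theta_{j+d+1}\|\lesssim\lambda^{-1}N_j(\theta(s)),$$
by (3.3) and (3.4). For general $n$, split $[s,\tau]$ into $n$ equal parts. ∎

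**Lemma 3.5 (space and time derivatives).**

1. *For every wave and $n\le d$, we have $\|\partial_\tau^l\theta\|_{n,2}\lesssim N_{l+n}(\theta)$.*
2. *Let $\varphi\in W^{d,2}(\mathbb R)$ be supported in $[a,b]$, and let $z$ be the adjoint wave with $z(s)=P\varphi$. Then $N_j(z(s))\lesssim\|\varphi\|_{j,2}$ for $j\le d$.*

We refer to these as parts (i) and (ii).

*Proof.* (i) Test the equation on $I_i$ with $(x-x_{i-1})q$, $q\in\mathbb P_{d-1}$. This gives $\theta'=-Q((\theta_\tau+c\theta)/\kappa)$, where $Q$ is the orthogonal projection onto $\mathbb P_{d-1}$ for the weight $(x-x_{i-1})\kappa$.

The operator $Q$ and its $\tau$-derivatives are bounded on $L^2(I_i)$. Moreover $Q$ fixes $\mathbb P_{d-1}$, so its derivatives annihilate $\mathbb P_{d-1}$. By polynomial approximation and inverse inequalities, all of them are bounded on $W^{n,2}(I_i)$ for $n<d$. Hence
$$\|\partial_\tau^l\theta\|_{n+1,2}\lesssim\sum_{l'\le l+1}\|\partial_\tau^{l'}\theta\|_{n,2},$$
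and (i) follows by induction on $n$.

(ii) Let $\varphi_l$ be the $l$th $\tau$-derivative at time $s$ of the solution of $\zeta_\tau+\kappa\zeta'=0$, $\zeta(s)=\varphi$. It is a combination of $\varphi,\dots,\varphi^{(l)}$ with smooth coefficients. For $l<j$ it is continuous and vanishes at $a$ and $b$. So $A^{(n)}(v,\varphi_l)=-(v,\varphi_l'\,\partial_\tau^n\kappa)$, and $\varphi_l$ and $\partial_\tau^lz$ satisfy the same recursion in $l$ when tested with $v\in V$. We have
$$|A^{(n)}(v,\varphi_l-P\varphi_l)|\lesssim h^{j-l-1}\|\varphi\|_{j,2}\|v\|,\qquad\|A^{(n)}\|\lesssim h^{-1}.$$
Induction therefore gives $\|\partial_\tau^lz(s)-P\varphi_l\|\lesssim h^{j-l}\|\varphi\|_{j,2}$ for $l\le j$. ∎

The next lemma is the key to pointwise bounds. It shows that DG spreads information over a distance of order $\ell$. Its last step is the Carlson–Beurling inequality, familiar from the maximum-norm theory of difference schemes [BTW75].

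**Lemma 3.6 ($L^1$ bounds for adjoint waves).** *Let $x_*\in[a,b]$, and let $z$ be an adjoint wave of one of two types.*

- *Point type: $(v,z(T))=v(x_*)$ for all $v\in V$, with a one-sided limit at break points. Put $S:=\ell$.*
- *Smooth type: $z(T)=P\varphi$ with $\varphi$ as in Lemma 3.5(ii). Here $\varphi$ is supported within distance $O(S)$ of $x_*$, $\|\varphi\|_{j,2}\lesssim S^{-j-1/2}$ for $j\le d$, and $\ell\le S\lesssim1$.*

*Then $\|z(0)\|_{n,1}\lesssim S^{-n}$ for $n=0:d$. For the point type, also $N_j(z(0))\lesssim\ell^{-j-1/2}$ for all $j$.*

*Proof. Step 1: $L^2$ bounds.* Estimating the total variation of $v^2$ gives $\|v\|_{L^\infty}^2\lesssim\|v\|(\|v\|+|v|_1)$ on $V$. So every wave satisfies
$$\|\theta(T)\|_{L^\infty}^2\lesssim N_0(\theta(T))\,N_1(\theta(T))\lesssim\lambda(T-\tau)^{-1}\|\theta(\tau)\|^2 .$$
For the point type, duality and Lemma 3.4 then give $N_j(z(\tau))\lesssim\lambda(T-\tau)^{-j-1/2}$ for all $j$. For the smooth type we use Lemmas 3.5(ii) and 3.4. With $\Lambda:=(T-\tau)^{-1/(2d+2)}$, both types satisfy
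$$N_j(z(\tau))\lesssim S^{-j-1/2}\Lambda^{j+1/2}\quad(j\le d),\qquad N_{d+1}(z(\tau))\lesssim\ell^{-1}S^{-d-1/2}\Lambda^{d+3/2}. \tag{3.5}$$

*Step 2: a commutator estimate.* Let $\omega$ solve $\omega_\tau+\kappa\omega'=0$. In the inflow case take $\omega(x,T)=x-x_*$. In the periodic case take $\omega(x,T)=e^{2\pi\mathrm i(x-x_*)/(b-a)}-1$, and treat real and imaginary parts separately.

By (2.2), $(\omega_\tau\theta,z)=A(\theta,\omega z)-A(\omega\theta,z)$. So for any wave $\theta$,
$$\frac d{d\tau}(\omega\theta,z)=\big[(\theta_\tau,\omega z)+A(\theta,\omega z)\big]+\big[(\omega\theta,z_\tau)-A(\omega\theta,z)\big].$$
The first bracket vanishes if $\omega z$ is replaced by an element of $V$, and the second if $\omega\theta$ is. By (2.2) and (2.3), the right side therefore equals
$$\big(\theta_\tau+(\kappa\theta)',(I-\Pi^+)(\omega z)\big)+\big((I-\Pi^-)(\omega\theta),\,z_\tau+\kappa z'\big).$$
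For $v\in V$, the function $(I-\Pi^\pm)(\omega v)$ is cellwise orthogonal to $\mathbb P_{d-1}$. Its norm is $\lesssim h^{d+1}\|v\|_{d,2}$, because $v^{(d+1)}=0$. The orthogonality gains a factor $h^d$. With Lemma 3.5(i),
$$\Big|\frac d{d\tau}(\omega\theta,z)\Big|\lesssim h^{2d+1}\big(N_{d+1}(\theta)N_d(z)+N_d(\theta)N_{d+1}(z)\big). \tag{3.6}$$

*Step 3: a weighted bound.* Fix $n\le d$. Let $\theta(0)\in V$ be any element with $|(\theta(0),v)|\le\|v\|_{n,2}$ for all $v\in V$. Pairing with adjoint waves and using Lemmas 3.5(i) and 3.4 gives $\|\theta(\tau)\|\lesssim\lambda(\tau)^{-n}$. Hence $N_j(\theta(\tau))\lesssim\lambda(\tau)^{-n-j}$.

Insert this and (3.5) into (3.6). The singularities $\tau^{-(n+d+1)/(2d+2)}$ and $\Lambda^{d+3/2}$ are integrable, and $h^{2d+1}=\ell^{2d+2}$. So the integral of (3.6) over $[0,T]$ is
$$\lesssim\ell^{d+1-n}S^{-d-1/2}\le S^{1/2-n}.$$

The value of $(\omega\theta,z)$ at time $T$ obeys the same bound. For the point type it equals $P(\omega\theta)(x_*)$, which is $\lesssim h\|\theta(T)\|_{L^\infty}\lesssim h\ell^{-n-1/2}$. For the smooth type it equals
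$$(\theta(T),\omega\varphi)+(\theta(T),\omega(P\varphi-\varphi)).$$
Pairing with the adjoint wave that ends at $P(\omega\varphi)$ bounds the first term by $C\|\omega\varphi\|_{n,2}\lesssim S^{1/2-n}$. The second term is $\lesssim\ell^{-n}\,S\,h^nS^{-n-1/2}\le S^{1/2-n}$.

Thus $|(\theta(0),P(\omega z(0)))|\lesssim S^{1/2-n}$. Taking the supremum over $\theta(0)$ gives $\|P(\omega z(0))\|_{n,2}\lesssim S^{1/2-n}$.

*Step 4: from $L^2$ to $L^1$.* All functions are now taken at $\tau=0$. By (3.5) and Lemma 3.5(i), $\|z\|_{j,2}\lesssim S^{-j-1/2}$ for $j\le d$. Also
$$\|(I-P)(\omega z)\|_{n,2}\lesssim h^{d+1-n}\|z\|_{d,2}\lesssim h\|z\|_{n,2}.$$
Step 3 and the Leibniz rule now give $\|\omega z^{(j)}\|\lesssim S^{1/2-n}$ for $j\le n$. The flow is bi-Lipschitz, so $\int_a^b(S^2+|\omega|^2)^{-1}\lesssim S^{-1}$. By the Cauchy–Schwarz inequality,
$$\|z^{(j)}\|_{L^1}\lesssim S^{1/2}\|z^{(j)}\|+S^{-1/2}\|\omega z^{(j)}\|\lesssim S^{-n}.\qquad∎$$

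We also need a cruder weighted estimate of a classical kind; compare [JNP84, CG08].

**Lemma 3.7 (exponential localization).** *Let $\theta$ satisfy the equations of a wave, but with an arbitrary inflow value $\theta(a^-)=g(\tau)$. Let $\psi$ be smooth with $\psi_\tau+\kappa\psi'=0$, and let $\omega:=\exp(\psi/\sqrt h)$. Then*
$$(\omega\theta,\theta)(T)\lesssim(\omega\theta,\theta)(0)+\int_0^T\omega(a,\tau)g^2\,d\tau .$$

*Proof.* Integrating $A(\theta,\omega\theta)$ by parts, and subtracting $\Pi^+(\omega\theta)$ from the test function as above, gives
$$\frac d{d\tau}(\omega\theta,\theta)+\sum_i(\kappa\omega)(x_{i-1})[\theta]_i^2\le-(\kappa'\omega\theta,\theta)+(\kappa\omega)(a)g^2+2\big(\theta_\tau+(\kappa\theta)',(I-\Pi^+)(\omega\theta)\big).$$
The equation gives $\|\theta_\tau+(\kappa\theta)'\|_{I_i}\lesssim h^{-1/2}|[\theta]_i|+\|\theta\|_{I_i}$. Since $|\omega'|\lesssim h^{-1/2}\omega$, we have $\|(I-\Pi^+)(\omega\theta)\|_{I_i}\lesssim h^{1/2}\omega(x_{i-1})\|\theta\|_{I_i}$. Absorb the jumps by Young's inequality and apply Gronwall's inequality. ∎

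### 3.3 Waves on uniform meshes

Define the one-cell periodic DG operator $D$ on $\mathbb P_d[0,1]$ by
$$\int_0^1(Dw)v=\int_0^1w'v+(w(0)-w(1))\,v(0)=\int_0^1(w(1)-w)\,v'. \tag{3.7}$$
Its range has mean zero, and $\operatorname{Re}\int_0^1(Dw)\bar w=\frac12|w(0)-w(1)|^2$. An eigenvector whose eigenvalue has zero real part thus satisfies $Dw=w'$, and so is constant. Hence, on polynomials of mean zero, $D$ is invertible and its eigenvalues have positive real part. This is the decay of non-physical modes studied for constant speed in [CK15].

**Lemma 3.8 (cancellation on uniform meshes).** *Assume a uniform mesh and the standard start. Then the wave of Proposition 3.3 satisfies $|\theta(x,T)|\lesssim h^{2d+1}$. This holds for all $x$ in the periodic case, and for $|x-X(T)|\ge\delta$ in the inflow case, where $\delta>0$ is fixed.*

*Proof.* In the inflow case we first remove the corner. Let $\chi$ be smooth, equal to $0$ for $x\le a+\epsilon$ and to $1$ for $x\ge a+2\epsilon$. Consider the wave that starts from $(1-\chi(x_{i-1}))\theta(0)$ on each $I_i$. Apply Lemma 3.7 with $\psi(\cdot,0)\ge0$ vanishing exactly on $[a,a+3\epsilon]$. If $\epsilon$ is small compared with $\delta$, this wave is exponentially small at the points in question. So we may replace $\theta(0)$ by $\chi(x_{i-1})\theta(0)$ on $I_i$.

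In both cases, (3.2) gives
$$|(\theta(0),\varphi)|\lesssim h^{2d+1}\qquad\text{for each fixed }\varphi\in C_c^\infty(a,b). \tag{3.8}$$

An *envelope* is a function $G(x,\tau,h)$ with values in $\mathbb P_d[0,1]$ that is smooth up to $h=0$. In the periodic case it is periodic in $x$. In the inflow case it is defined for $x\le b$ and vanishes for $x\le a+\epsilon$. Let $G^h\in V$ equal $G(x_{i-1},\tau,h)$, transplanted to $I_i$, on each cell.

By (2.2), $h(\partial_\tau+A)G^h=(\mathcal EG)^h$, where $\mathcal EG$ is an envelope that equals $\kappa DG$ at $h=0$. For every adjoint wave it follows that
$$|((\mathcal E^\mu G)^h,z)|=h^\mu\Big|\frac{d^\mu}{d\tau^\mu}(G^h,z)\Big|\lesssim h^\mu N_\mu(z). \tag{3.9}$$
Fix $\mu:=(2d+2)(d+1)$. We claim that for $q=d+1:2d+1$ there are envelopes such that, at $\tau=0$,
$$\theta(0)=h^qG_q^h+\sum_{d<j<q}h^j(\mathcal E^\mu K_j)^h. \tag{3.10}$$
The scaled systems (3.1) depend smoothly on the position and the length of the cell. With (3.2), this gives the case $q=d+1$.

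Suppose (3.10) holds for some $q\le2d$. Pair it with the adjoint wave $z$ that has $z(0)=P\varphi$, where $\varphi\in C_c^\infty(a,b)$. Lemmas 3.4 and 3.5(ii) give $h^\mu N_\mu(z(0))\lesssim h^d$. By (3.8) and (3.9), $(G_q^h,\varphi)\to0$ as $h\to0$. Since $\varphi$ is arbitrary, $G_q(x,0,0)$ has mean zero for every $x$. We may therefore define
$$K_q:=\kappa(x,0)^{-\mu}D^{-\mu}G_q(x,0,0),\qquad G_{q+1}:=h^{-1}(G_q-\mathcal E^\mu K_q)(x,0,h).$$
Both are envelopes, and (3.10) holds for $q+1$.

Finally take $q=2d+1$ and let $z$ be of point type. By (3.9) and Lemma 3.6,
$$|\theta(x_*,T)|=|(\theta(0),z(0))|\lesssim h^{2d+1}\|z(0)\|_{L^1}+h^{d+1}(h/\ell)^\mu\ell^{-1/2}\lesssim h^{2d+1}.\qquad∎$$

## 4 Accuracy of PSIAC filtering

### 4.1 The error bound

**Theorem 4.1 (PSIAC filtering of DG output).** *Let $F$ be a PSIAC filter of scale $H\ge h$, placed anywhere in $[a,b]$. The filtered output $p:=Fu_h(T)$ is the unique polynomial in $\mathbb P_r$ with the same B-spline moments as $u_h(T)$. For $l=0:r$,*
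$$\|(u(T)-p)^{(l)}\|_{L^\infty(Y)}\lesssim H^{-l}\big(H^{r+1}+E\big),$$
*where $E$ is as follows.*

**(a)** *$E=h^{2d+1}$ for the corrected start on an arbitrary mesh, if $F$ is aligned with $k=0$.*

**(b)** *$E=h^{2d+1}$ for the standard start on a uniform mesh, if $F$ is aligned with $k=0$. In the inflow case, $Y$ must keep a fixed positive distance from $X(T)$.*

**(c)** *$E=h^{2d+1}\max(H,\ell)^{-d}$ for the standard start on a quasi-uniform mesh. Here $F$ is aligned with $k=0$ if $H<\ell$, and smooth if $H\ge\ell$.*

*Proof.* By Lemma 2.1 and Proposition 3.3, it suffices to bound $(B_j,e)$, $(B_j,\sigma)$ and $(B_j,\theta)$ by $CE$. We always have $|(B_j,\sigma)|\lesssim h^{2d+1}$.

Let $F$ be aligned with $k=0$. Then $B_j$ is constant on each cell, so (3.2) gives $|(B_j,e)|\lesssim h^{2d+1}$. In (a), $\theta=0$. In (b), Lemma 3.8 bounds $\theta$. In (c), take $z$ of point type. By (3.2) and Lemma 3.6,
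$$|\theta(x_*,T)|=|(e(0),z(0))|\lesssim h^{2d+1}\|z(0)\|_{d,1}\lesssim h^{2d+1}\ell^{-d}.$$

Let $F$ be smooth and $H\ge\ell$. Then (3.2) gives $|(B_j,e)|\lesssim h^{2d+1}H^{-d}$. The adjoint wave with $z(T)=PB_j$ is of smooth type with $S=H$. So $|(B_j,\theta(T))|=|(e(0),z(0))|\lesssim h^{2d+1}H^{-d}$. ∎

**Corollary 4.2 (convergence orders).**

1. *In cases (a) and (b), any aligned piecewise constant filter with $r\ge2d$ and $H\lesssim h$ has pointwise order $2d+1$. Its $l$th derivative has order $2d+1-l$ for $l\le2d$. This includes NP$_0$. With inflow, case (b) applies at $a$ for every $T>0$, and at $b$ unless $X(T)=b$.*
2. *In case (c), such a filter has order $d+\frac32-\frac1{2d+2}$.*
3. *In case (c), a smooth filter with $r\ge d+1$ and $H=h^{(2d+1)/(r+d+1)}$ has pointwise order $(2d+1)(r+1)/(r+d+1)$.*

For $r=2d$ the last order is $(2d+1)^2/(3d+1)$. It holds in the maximum norm up to the boundary, and it exceeds the $L^2$ order $(2d+1)^2/(3d+2)$ recalled in Section 2.4.

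### 4.2 A lower bound for all local filters

The term $H^{r+1}$ is unavoidable for a polynomial of degree $r$. We now show that the term $E$ in case (c) is unavoidable too, for a much larger class of filters.

Let $\kappa\equiv1$ and $\rho\equiv0$, and use the standard start. We consider two examples.

- **Inflow example.** The domain is $[0,1]$, the mesh is uniform, and $u=(x-\tau)^{d+1}$. Fix $x_*\in(0,1]$.
- **Periodic example.** The domain is $[-1,1]$. Cells have length $2h$ to the left of $0$ and $h$ to the right. The function $u_0$ is smooth and periodic, and equals $x^{d+1}$ on $[-\frac12,\frac12]$. Fix $x_*\in(0,1)$.

**Theorem 4.3 (limit of local filtering).** *In either example, let $K$ be supported in the domain within distance $H$ of $x_*$, with $\int K=1$ and $\|K\|_{L^1}\le\gamma$. The kernel $K$ may depend on the mesh but not on time. There are $C_0,c_0>0$, independent of $K$, $h$ and $H$, such that for small $h$ and $H$, with $S:=C_0\max(H,\ell)$,*
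$$\max_{|\tau-x_*|\le S}\big|(K,u_h(\tau))-u(x_*,\tau)\big|\ge c_0\,h^{2d+1}\max(H,\ell)^{-d}.$$

By Lemma 2.1, every PSIAC filter evaluated at $x_*\in Y$ is of this form, up to constants in $H$ and $\gamma$. So is the symmetric SIAC filter. Hence no such filter whose width tends to zero has order $2d+1$ uniformly in the final time.

*Proof. Step 1: reduction to an inflow signal.* Where $u=(x-\tau)^{d+1}$, we have $e=e_0=c_dh_i^{d+1}(L_{d+1}-L_d)$ with a constant $c_d\neq0$. There $\theta(0)=-c_dh_i^{d+1}L_d$.

On a uniform mesh of size $h$, let $\theta^h$ equal $-c_dh^{d+1}e^{-\tau D/h}L_d$ on every cell. It decays exponentially in $\tau/h$. It satisfies the DG equations with inflow value $-g_h$, where
$$g_h(\tau):=c_dh^{d+1}g(\tau/h),\qquad g(s):=(e^{-sD}L_d)(1).$$

In the inflow example, $\theta=\theta^h+v$. Here $v$ is the DG solution on $[0,1]$ with zero initial data and inflow $\tilde g:=g_h$.

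In the periodic example, define $v$ in the same way with $\tilde g:=g_h-g_{2h}$. Let $\Theta:=\theta^{2h}$ for $x<0$ and $\Theta:=\theta^h+v$ for $x>0$. Then $\theta-\Theta$ satisfies the DG equations with a bounded inflow value at $-1$, and it vanishes initially on $[-\frac13,\frac13]$. Apply Lemma 3.7 with $\psi=\psi_0(x-\tau)$, where $\psi_0\ge0$ is supported in $[-\frac13,\frac13]$ and $\psi_0(0)>0$. It shows that $\theta-\Theta$ is exponentially small near the line $x=\tau$.

In both examples, Proposition 3.3 now gives, for $|\tau-x_*|\le S$,
$$(K,u_h(\tau))-u(x_*,\tau)=(K,v(\tau))+\pi(\tau)+O(h^{2d+1}),\qquad\pi\in\mathbb P_{d+1}. \tag{4.1}$$

*Step 2: the signal.* Let $w_j:=D^{-j}L_d$. Then $\int_0^\infty s^jg\,ds=j!\,w_{j+1}(1)$. By (3.7),
$$\int_0^1w_j\,\xi^n=n\int_0^1(w_{j+1}(1)-w_{j+1})\,\xi^{n-1}\qquad(n=1:d).$$
Since $w_{j+1}$ has mean zero, the case $n=1$ gives $w_{j+1}(1)=\int_0^1w_j\xi$. By induction, for $j\le d-1$, the first non-vanishing moment of $w_j$ has order $d-j$. So the first non-vanishing moment of $g$ has order $d-1$.

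Extend all signals by zero to $\tau<0$, and let $\hat f(\alpha):=\int fe^{-\mathrm i\alpha\tau}d\tau$. Taylor's formula gives, for all real $\alpha$,
$$\widehat{\tilde g}(\alpha)=\beta h^{2d+1}(\mathrm i\alpha)^{d-1}\big(1+O(|\alpha|h)\big),\qquad\beta\ne0 .$$
The two examples differ only by the factor $1-2^{2d+1}$ in $\beta$.

*Step 3: its propagation.* On the $i$th cell to the right of $0$,
$$\hat v(\alpha)=\widehat{\tilde g}(\alpha)\,\mathcal R(\alpha h)^{i-1}\phi_{\alpha h}.$$
Here $\phi_y\in\mathbb P_d[0,1]$ is the one-step DG solution of $\phi'=-\mathrm iy\phi$, $\phi(0)=1$, and $\mathcal R(y):=\phi_y(1)$. This method is A-stable and of order $2d+1$ [LR74]. So, for real $y$,
$$|\mathcal R(y)|\le1,\qquad|\mathcal R(y)-e^{-\mathrm iy}|\lesssim|y|^{2d+2},\qquad|\phi_y-1|\lesssim\min(1,|y|).$$
There are $O(1/h)$ cells, and $h^{-1}(\alpha h)^{2d+2}=(\alpha\ell)^{2d+2}$. The assumptions on $K$ therefore give
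$$(K,\hat v(\alpha))=\widehat{\tilde g}(\alpha)\,e^{-\mathrm i\alpha x_*}\Big(1+O\big(|\alpha|(H+h)+(\alpha\ell)^{2d+2}\big)\Big).$$

*Step 4: averaging in time.* Choose $\eta\in C_c^\infty(-1,1)$ orthogonal to $\mathbb P_{d+1}$ with $\eta^{(d-1)}(0)=1$. Put $\eta_S(\tau):=S^{-1}\eta((\tau-x_*)/S)$. By Parseval's formula and the rapid decay of $\hat\eta$,
$$\int(K,v)\,\eta_S\,d\tau=\frac1{2\pi}\int(K,\hat v(\alpha))\,e^{\mathrm i\alpha x_*}\hat\eta(-S\alpha)\,d\alpha=\beta h^{2d+1}S^{-d}\big((-1)^{d-1}+O(1/C_0)\big).$$
Fix $C_0$ large and integrate (4.1) against $\eta_S$. The polynomial drops out. The term $O(h^{2d+1})$ is negligible because $S$ is small. ∎

## 5 PSIAC kernels on uniform meshes

Consider an aligned boundary filter of degree $k\le d$ on a uniform mesh. Its B-splines are $B_j(x)=h^{-1}\hat B_j((x-x_*)/h)$, where $x_*\in\{a,b\}$ and the prototypes $\hat B_j$ have fixed integer knots. For $n=0:k$ define
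$$b_{j,n}(i):=\int_0^1\hat B_j(i+\xi)L_n(\xi)\,d\xi,\qquad \nu_{j,n}:=\min\Big\{\nu\ge0:\sum_ib_{j,n}(i)\,i^\nu\ne0\Big\},$$
with $\min\emptyset:=\infty$. Put
$$q:=\min\Big(r+1,\ \min_{j,n}\,(2d+1-n+\nu_{j,n})\Big).$$
Since $\nu_{j,0}=0$, we always have $q\le2d+1$.

**Theorem 5.1 (order of a prototype filter).** *Assume the corrected start, or the standard start with the restriction on $Y$ from Theorem 4.1(b). Then $\|u(T)-p\|_{L^\infty(Y)}\lesssim h^q$. If $q\le2d$, there is a problem (2.1) with constant $\kappa$ for which the maximal error on every cell of $Y$ is $\gtrsim h^q$.*

*Proof.* By Proposition 3.3 and Lemma 3.8, $\sigma+\theta=O(h^{2d+1})$ on $Y$. So only $e$ matters. Let $E_n(x,h)$ be the integral of $e(x+h\xi)L_n(\xi)$ over $\xi\in[0,1]$, with $e$ constructed on the cell $(x,x+h)$ at time $T$. Then
$$(B_j,e)=\sum_{n\le k}(2n+1)\sum_ib_{j,n}(i)\,E_n(x_*+ih,h). \tag{5.1}$$
The function $E_n$ is smooth up to $h=0$, and $E_n=O(h^{2d+1-n})$ by (3.2). So $E_n$ is $h^{2d+1-n}$ times a smooth function. Taylor expansion in $x$ shows that the inner sum in (5.1) is $O(h^{2d+1-n+\nu_{j,n}})$. Now (2.4) gives the upper bound.

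If $q=r+1$, the lower bound holds whenever $u^{(r+1)}(x_*,T)\ne0$. Otherwise let $(j,n)$ attain the minimum, and put $\nu:=\nu_{j,n}$. Then $n\ge1$, because $q\le2d$. Take $\kappa$ constant, let
$$u=(\tau-T)^{d-n}(x-x_*)^{d+1+\nu}\quad\text{near }x_*,$$
and define $\rho$ by (2.1).

At time $T$, only $e_{d-n}$ is non-zero near $x_*$. It arises from $(I-\Pi^-)(x-x_*)^{d+1+\nu}$ by $d-n$ steps of the recursion (3.1). On the cell $x=x_*+h(i+\xi)$, this starting function is $h^{d+1+\nu}$ times a polynomial in $i$ of degree $\nu$. Its leading coefficient is a non-zero multiple of $L_{d+1}-L_d$.

By (3.1), each step lowers the order of the first non-vanishing moment by exactly one and gains a factor $h$. Hence $h^{-q}E_{n'}(x_*+ih,h)$ is a polynomial in $i$ of degree at most $\nu$, independent of $h$. It vanishes for $n'<n$ and has degree exactly $\nu$ for $n'=n$. For $n'>n$, minimality gives $\nu_{j,n'}>\nu$, so these terms drop out of (5.1).

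Therefore $(B_j,e)$ is a fixed non-zero multiple of $h^q$. Since $u-Fu=O(h^{r+1})$ and $q<\min(r+1,2d+1)$, Lemma 2.1 gives the lower bound. ∎

**Corollary 5.2 (published boundary filters).** *Under the assumptions of Theorem 5.1, simple knots give $q=\min(r+1,2d+1)$ for every $k\le d$. If some $\hat B_j$ is supported on a single cell, then $q=\min(r+1,2d+1-k)$. In particular:*

| filter | $k$ | pointwise order |
|---|---|---|
| RS, SRV | $d$ | $2d+1$ |
| NP$_0$ | $0$ | $2d+1$ |
| multiple-knot filter of [NP16] | $1$ | exactly $2d$ |
| RLKV | $d$ | exactly $d+1$ |

*Proof.* If the knots are simple, $\hat B_j$ is a finite combination of integer shifts of the cardinal B-spline. So $\hat B_j^{(n)}$ is an $n$th difference of a compactly supported function. By Rodrigues' formula, $b_{j,n}(i)$ is a constant multiple of $\int_0^1\hat B_j^{(n)}(i+\xi)\,\xi^n(1-\xi)^n\,d\xi$. Thus $b_{j,n}$ is an $n$th difference of a finitely supported sequence, and $\nu_{j,n}\ge n$.

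A B-spline supported on one cell has degree exactly $k$ there, so $\nu_{j,k}=0$. This gives the smallest possible value, $2d+1-k$. Both RLKV and the multiple-knot filter contain such a B-spline at the boundary, and both have $r\ge2d$. ∎

## 6 Conclusion

A PSIAC filter returns the polynomial that matches $r+1$ B-spline moments of the DG output. Its accuracy is therefore that of these moments, which leads to the following conclusions.

- ▷ *Kernel degree.* Piecewise constant kernels on the break points suffice for order $2d+1$. The multiple end knots of the published filters cost $k$ orders.
- ▷ *Mesh.* With a corrected start, no regularity of the mesh is needed.
- ▷ *Initial data.* With the standard start, an inflow corner or a change in cell size can emit a wave of amplitude $h^{2d+1}\ell^{-d}$. Uniform meshes avoid it away from the corner characteristic.
- ▷ *Scale.* A filter of scale $H\ge\ell$ reduces this wave to $h^{2d+1}H^{-d}$. No stable, time-independent linear filter of that width does better.
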